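\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{sub}[lemma]{}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\ke}{{\mathcal E}}
\newcommand{\kf}{{\mathcal F}}
\newcommand{\kn}{{\mathcal N}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\bkf}{{\boldsymbol{\mathcal F}}}
\newcommand{\bku}{{\boldsymbol{\mathcal U}}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\hilb}{Hilb}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Stable Sheaves on cubic Space Curves]{A Chart for the Moduli Scheme of
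stable Sheaves on cubic Space Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Freiermuth and Trautmann on the moduli
scheme $M$ of stable sheaves on $\P_3$ with Hilbert polynomial $3m+1$.
Projection to a line classifies the sheaves. Projection to a plane yields an
explicit Zariski open subscheme of $M$, cut out by $tu=tv=0$ in
$\A^5\times\Bl_0\A^9$, whose translates contain all planar sheaves. The two
components and their transversal intersection are read off from this chart. It
also identifies one component with a blow up of the space of nets of quadrics and
with the twisted cubic component of the Hilbert scheme. The theorem of Piene and
Schlessinger is not used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the work of C.~Simpson \cite{Sim}, semi-stable sheaves with a given Hilbert
polynomial have a projective moduli space, whatever the dimension of their
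support. For a linear polynomial these spaces compactify families of curves, with
pure sheaves as limits where the Hilbert scheme has curves with embedded points.
Sheaves on plane curves were studied by J.~Le Potier \cite{LeP}.

For space curves the basic example is the polynomial $3m+1$ of a twisted cubic.
R.~Piene and M.~Schlessinger \cite{PS} proved that the component $H_0$ of
$\hilb_{3m+1}(\P_3)$ containing these curves is smooth. G.~Ellingsrud, R.~Piene
and S.A.~Str{\o}mme \cite{EPS} described it as the blow up of a space $N$ of nets
of quadrics along a subvariety $N_1$, see \ref{nets}. The Simpson space was
determined by H.G.~Freiermuth and G.~Trautmann. The purpose of this paper is a
simpler proof of their result, \cite{FT}, theorem 1.1.

\begin{theorem}[Freiermuth, Trautmann]\label{main}
The Simpson moduli scheme $M=M_{3m+1}(\P_3)$ has the following properties.
\begin{itemize}\itemsep3pt
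\item[(1)] It represents the moduli functor.
\item[(2)] Each sheaf $\kf$ in $M$ is stable and has a resolution
\[
0\to 2\ko(-3)\xrightarrow{B}\ko(-1)\oplus3\ko(-2)\xrightarrow{A}
\ko\oplus\ko(-1)\to\kf\to0. \tag{R}
\]
\item[(3)] $M$ is projective and reduced. It has two irreducible components $M_0$
and $M_1$. They are smooth and rational, of dimensions $12$ and $13$.
\item[(4)] There are isomorphisms $M_0\cong H_0$ and $M_0\cong\Bl_{N_1}N$.
\item[(5)] The points of $M_1$ are the stable sheaves which are non-split
extensions
\[
0\to\ko_C\to\kf\to k_p\to0
\]
for a plane cubic $C$ and a point $p\in C$. The component $M_1$ is isomorphic to
the incidence variety of triples $p\in C\subset H$, where $C$ is a cubic in the
plane $H$. Its equation as a subscheme of $M$ is the degree $0$ entry of $A$.
\item[(6)] The components meet transversally. Their intersection is smooth and
rational of dimension $11$, and is the exceptional divisor $\P(\kn_{N_1/N})$ of
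$M_0$. It consists of those sheaves in $(5)$ for which $p$, the only point where
the section of $\kf$ fails to generate, is a singular point of $C$. These sheaves
are Cohen--Macaulay.
\item[(7)] $M$ is the geometric quotient $X\xrightarrow{\pi}M$ of a quasi-affine
scheme $X$ by a non-reductive group $G$. The pullback of the universal sheaf to
$X\times\P_3$ has a resolution whose restriction to each point of $X$ is a
resolution {\rm(R)}.
\end{itemize}
\end{theorem}

The proof rests on one observation. In suitable coordinates $x,y,z,w$, any
deformation of a planar sheaf has generators $e,\eps$ of degrees $0,1$ with
\[
x\eps=q_1e,\qquad y\eps=q_2e,\qquad we=t\eps,
\]
where $q_1,q_2$ are quadratic forms in $x,y,z$ and $t$ is a scalar. Multiplying
the first two relations by $w$ gives $tu=tv=0$, where $u,v$ are the coefficients
of $z^2$ in $q_1,q_2$. There is no other condition, even over a non-reduced base.
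So we obtain an open subscheme of $M$ together with its equations.

The proof in \cite{FT} uses genus and regularity bounds for space curves, the
relative Beilinson spectral sequence, a relative Simpson scheme, a computation of
$\Ext^1(\kf,\kf)$ on each stratum, and the theorem of \cite{PS}. Later treatments
proceed by wall-crossing. See \cite{CCM} for a comparison of $M$ with the Hilbert
scheme through stable pairs, \cite{Sch} and \cite{Xia} for Bridgeland stability
applied to the Hilbert scheme, and \cite{Mu} for its application to $M$. We need
none of this. Besides textbook material we quote only the general existence
theorems for the moduli spaces involved. In particular, the smoothness of $H_0$
and its description as a blow up are consequences of the proof.

Several ingredients come from earlier work. From \cite{FT} we take the shape of
(R), the group $G$, the use of local sections for (7), and the maps from $M_0$ to
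$N$ and to $H_0$. The part $u=v=0$ of our family is, up to a change of bases, the
deformation written down in \cite{FT}, section 7. The closest relative of our
chart is the work of K.~Heinrich, R.~Skjelnes and J.~Stevens \cite{HSS} on the
space of Cohen--Macaulay curves, which they identify with $H_0$. They too lift a
$2\times2$ presentation on the plane and then add a coordinate. For them $u=v=0$
results from a ring structure on the sheaf, and there is no second component.
Finally, lemma \ref{free} is the usual gap argument for Higgs bundles on $\P_1$,
see for instance \cite{Ray}.

\medskip
{\bf Notations.} The field $k$ is algebraically closed of characteristic $0$.
Schemes are of finite type over $k$, and points are closed points. The letter
$\Lambda$ stands for the local ring of such a scheme at a point, and $\fm$ for its
maximal ideal. We put
\[
R=k[x_0,x_1]\ \subset\ S'=k[x_0,x_1,x_2]\ \subset\ S=k[x_0,x_1,x_2,x_3]
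\]
and write $S_\Lambda=S\otimes_k\Lambda$, $S'_\Lambda=S'\otimes_k\Lambda$ and
$\Gamma(\kf)=\bigoplus_mH^0(\kf(m))$. Matrices act on row vectors, so that the
rows of a presentation matrix are the relations. Flat families are written in bold
letters, and $\pr$ is the projection to their base.

\section{General facts}

A purely $1$-dimensional sheaf with Hilbert polynomial $\mu m+\chi$ is
{\bf stable} if every non-zero proper subsheaf has a smaller ratio $\chi/\mu$, and
{\bf semi-stable} if none has a larger one. For coprime $\mu$ and $\chi$ the ratios
cannot be equal, so the two notions agree.

\begin{theorem}[Simpson]\label{simpson}
Stability is an open condition in flat families. If $\mu$ and $\chi$ are coprime,
then the functor of flat families of stable sheaves on $\P_n$ with Hilbert
polynomial $\mu m+\chi$, taken up to line bundles from the base, is represented by
a projective scheme.
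\end{theorem}

See \cite{Sim} and \cite{HL}, 2.3.1, 4.3.4 and 4.6.6. As in \cite{FT}, this gives
part (1) and the projectivity of $M$. We denote a universal sheaf by $\bku$. The
next statement is contained in \cite{BH}, theorem 1.4.17.

\begin{theorem}[Hilbert, Burch]\label{hb}
Let $Q$ be a $2\times3$ matrix over a Noetherian ring $T$, and let $I(Q)$ be the
ideal of its $2$-minors. If an ideal $I$ has a resolution
$0\to2T\xrightarrow{Q}3T\to I\to0$, then $I\subset I(Q)$. Conversely, if $I(Q)$ has
grade at least $2$, then the signed minors define such a resolution of $I(Q)$.
\end{theorem}

\section{The sheaves and their resolutions}

\begin{lemma}\label{free}
Let $\kf\in M$, and choose coordinates such that the line $x_0=x_1=0$ misses the
support of $\kf$. Then $\Gamma(\kf)$ is a free $R$-module with a basis of degrees
$0,1,1$. Moreover $H^0(\kf(m))=0$ for $m<0$ and $H^1(\kf(m))=0$ for $m\ge0$.
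\end{lemma}

\begin{proof}
The projection $(x_0:x_1)$ is finite on the support. Since $\kf$ is pure, its
direct image on $\P_1$ is a vector bundle $\bigoplus_{j=1}^3\ko(-d_j)$. Here
$d_1+d_2+d_3=2$, and we may assume $d_1\le d_2\le d_3$. Thus $\Gamma(\kf)$ has an
$R$-basis of degrees $d_j$. If $d_{i+1}\ge d_i+2$, then the first $i$ basis
elements span an $S$-submodule, for reasons of degree. Its ratio $\chi/\mu$ is the
mean of $1-d_1,\dots,1-d_i$, which exceeds $1/3$. This contradicts stability. So
consecutive $d_j$ differ by at most $1$, which forces $(d_1,d_2,d_3)=(0,1,1)$.
\end{proof}

\begin{proposition}\label{class}
Let $\kf\in M$ and $\Gamma=\Gamma(\kf)$. Exactly one of the following holds.
\begin{itemize}\itemsep3pt
\item[(a)] There is a resolution $0\to2S(-3)\to3S(-2)\to S\to\Gamma\to0$. In
particular $\kf=\ko_C$ for a curve $C$ which lies in no plane.
\item[(b)] $\Gamma$ is annihilated by a linear form $w\neq0$, and over $T=S/(w)$
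it has a resolution
\begin{equation}\label{plane}
0\to2T(-2)\xrightarrow{\Phi}T\oplus T(-1)\to\Gamma\to0,\qquad
\Phi=\begin{pmatrix}q_1&-l_1\\q_2&-l_2\end{pmatrix},
\end{equation}
with independent linear forms $l_1,l_2$ and $f=l_2q_1-l_1q_2\ne0$.
\end{itemize}
In both cases $\kf$ has a resolution {\rm(R)}. In case {\rm(b)} there is a
non-split extension $0\to\ko_C\to\kf\to k_p\to0$, where $C=\{f=0\}$ and
$p=\{l_1=l_2=0\}$ in the plane $H=\{w=0\}$.
\end{proposition}

\begin{proof}
Take coordinates as in lemma \ref{free} and let $e$ span $\Gamma_0$. The subspace
$S_1e$ of $\Gamma_1$ has dimension $2$, $3$ or $4$. Dimension $2$ is impossible,
because $Re$ would be a destabilizing submodule with Hilbert polynomial $m+1$.

If the dimension is $4$, then $\Gamma=Se$. The cyclic module
$\Gamma/(x_0,x_1)\Gamma$ has Hilbert function $1,2,0,\dots$, so it is
$k[x_2,x_3]/(x_2,x_3)^2$. As $x_0,x_1$ is a regular sequence on $\Gamma$, the
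graded Betti numbers of $\Gamma$ over $S$ are those of this module over
$k[x_2,x_3]$. This is (a).

If the dimension is $3$, then $we=0$ for a linear form $w\notin R$. Complete
$x_0,x_1,w$ to a basis of $S_1$ by a form $y$. Then $\Gamma$ has an $R$-basis
$e,ye,\eps$. Expressing $y^2e$ and $y\eps$ in this basis gives relations
\[
l_1\eps=q_1e,\qquad l_2\eps=q_2e
\]
over $R[y]$. Here $l_1\in R_1$ and $l_2\in y+R_1$, the form $q_1$ is monic of
degree $2$ in $y$, and $q_2$ has degree at most $1$ in $y$. If $l_1=0$, then
$Re\oplus Rye$ is a destabilizing submodule with Hilbert polynomial $2m+1$. Hence
$l_1\neq0$. Now $l_1w\eps=q_1we=0$ gives $w\eps=0$, so $w\Gamma=0$. The two
relations present $\Gamma$ over $T\cong R[y]$, because the module which they define
is spanned over $R$ by $e,ye,\eps$. Finally $f=-\det\Phi$ is monic of degree $3$ in
$y$. This is (b).

In case (b) the cubic $f$ annihilates $\Gamma$, and
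$\Gamma/Te\cong(T/(l_1,l_2))(-1)$. So $e$ defines a map $\ko_C\to\kf$ with cokernel
$k_p$. It is injective by comparison of Hilbert polynomials, and the extension does
not split because $\kf$ is pure.

To obtain (R), add the identity of $S(-1)$ to the resolution in (a). In case (b),
lift $\Phi$ to $S$ and take the mapping cone of multiplication by $w$. Its matrices
are $B=(-\Phi\mid w)$ and $A=\binom{w}{\Phi}$, where $w$ stands for a scalar
$2\times2$ matrix.
\end{proof}

We call the sheaves in (b) {\bf planar}. The triple $(p,C,H)$ depends only on
$\kf$, since $\ko_C$ is the subsheaf generated by $H^0(\kf)$.

\begin{lemma}\label{stable}
Let $\kf$ be any sheaf with a resolution {\rm(R)}. If the section $e$ given by the
summand $\ko$ generates $\kf$ outside a finite set, then $\kf\in M$.
\end{lemma}

\begin{proof}
The resolution shows that $\kf$ has Hilbert polynomial $3m+1$ and that
$H^0(\kf)=ke$. By the Auslander--Buchsbaum formula $\kf$ is Cohen--Macaulay, hence
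pure. A subsheaf $\ke\ne0$ with ratio at least $1/3$ has $\chi(\ke)\ge1$, so it
contains $e$. Then $\kf/\ke$ has finite length $1-\chi(\ke)\le0$, and $\ke=\kf$.
\end{proof}

\begin{lemma}\label{lift}
Let $\bkf$ be a flat family over $\Lambda$ with closed fiber $\kf\in M$, and let
$T$ be $S$ or $S'$. Every resolution of $\Gamma(\kf)$ by graded free $T$-modules of
finite rank lifts to a graded free resolution of $\Gamma(\bkf)$ over $T_\Lambda$.
Any two lifts are isomorphic.
\end{lemma}

\begin{proof}
By lemma \ref{free} each $\kf(m)$ has cohomology in one degree only. By cohomology
and base change, the graded pieces of $\Gamma(\bkf)$ are finite free
$\Lambda$-modules and $\Gamma(\bkf)\otimes k=\Gamma(\kf)$. By Nakayama's lemma a
surjection $L\to\Gamma(\kf)$ from a free module lifts to a surjection
$s:L_\Lambda\to\Gamma(\bkf)$. Any other lift has the form $s\circ(1+\nu)$ with
$\nu\equiv0$ modulo $\fm$, and $1+\nu$ is an automorphism. The kernel of $s$ again
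has finite free graded pieces, and it reduces to the kernel of $L\to\Gamma(\kf)$.
Now repeat the argument with this kernel.
\end{proof}

\section{The parameter space}

The pairs of matrices $(B,A)$ of the shape (R) with $BA=0$ form an affine scheme
$W$, and there is a tautological complex on $W\times\P_3$. Let $X\subset W$ be the
set of points at which this complex resolves a stable sheaf. Over a neighborhood
of such a point the complex is a resolution of a flat family, by the local flatness
criterion (\cite{Mat}, theorem 22.5, applied twice) and the properness of $\P_3$.
So it stays exact on the nearby fibers. As stability is open, $X$ is an open
subscheme of $W$, hence quasi-affine. The cokernel $\bkf$ on $X\times\P_3$ defines
a morphism
\[
\pi:X\to M.
\]
By lemma \ref{free} the sheaf $\pr_*\bku$ is a line bundle, and we normalize $\bku$
so that it is trivial. Since also $\pr_*\bkf=\ko_X$, the pullback of $\bku$ is
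$\bkf$.

Let $G$ be the product of the automorphism groups of the three bundles in (R). Its
unipotent radical consists of the off-diagonal blocks of linear forms, so $G$ is
not reductive. It acts on $X$, and $\pi$ is invariant.

\begin{theorem}\label{quot}
The morphism $\pi$ has local sections and is a geometric quotient of $X$ by $G$.
\end{theorem}

\begin{proof}
Apply lemma \ref{lift} to $\bku$ over a local ring of $M$ and to the resolution of
proposition \ref{class}. The lifted matrices are defined on a neighborhood, and
give a local section of $\pi$. It follows that $\pi$ is surjective and that $M$ has
the quotient topology.

Next, two $\Lambda$-points of $X$ with the same image in $M$ differ by an element
of $G(\Lambda)$. Indeed, line bundles on $\P_3$ have no intermediate cohomology, so
the two points give graded free resolutions of one $S_\Lambda$-module. Modulo
$\fm$, each is the sum of the minimal resolution and a trivial complex. Having the
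same terms, the two reductions are isomorphic. After applying an element of $G(k)$
they are equal, and lemma \ref{lift} proves the claim.

For $\Lambda=k$ this says that the fibers of $\pi$ are the orbits. Let $s$ be a
section over an open set $U$, and let $g$ be an invariant function on
$\pi^{-1}(U)$. Taking for $\Lambda$ the local rings of $X$, we get
$g=g\circ s\circ\pi$. Hence $\ko_M=(\pi_*\ko_X)^G$.
\end{proof}

Parts (2) and (7) are now proved. We define $M_1\subset M$ as the zero scheme of
the determinant of the multiplication map
\[
S_1\otimes\pr_*\bku\to\pr_*\bku(1)
\]
between bundles of rank $4$. On $X$ the cokernel of this map is $\ko_X/(\lambda)$,
where $\lambda$ is the degree $0$ entry of $A$. So $M_1$ is the subscheme given by
$\lambda=0$ in any local resolution (R) of $\bku$, and its points are the planar
sheaves. We put $M^\circ=M\smallsetminus M_1$ and let $M_0$ be the closure of
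$M^\circ$, with its reduced structure. All three are invariant under $\GL_4$.

\section{The non-planar sheaves}

\begin{sub}\label{nets}{\bf Nets of quadrics.}
A $2\times3$ matrix $Q$ of linear forms is {\bf stable} if row and column
operations cannot produce two zeros in one row or one column. This holds whenever
the three $2$-minors of $Q$ are linearly independent. The stable matrices have a
geometric quotient $N$ by $\GL_2\times\GL_3$, which is smooth, irreducible and
projective of dimension $12$. See \cite{EPS}, or \cite{King} for arbitrary quivers.

Let $N^\circ\subset N$ be the open set where the minors have no common factor. It
contains the matrices of the twisted cubics. Let $N_1\subset N\smallsetminus
N^\circ$ be the $\GL_4$-orbit formed by the classes
\[
\begin{bmatrix}l_1&w&0\\l_2&0&w\end{bmatrix},\qquad
w,l_1,l_2\text{ independent}.
\]

For $(B,A)\in X$ let $Q$ consist of the last three columns of $B$. The group $G$
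changes $Q$ by row and column operations. For a planar sheaf, $Q$ is therefore
equivalent to the matrix just displayed, whose minors span
$\langle w^2,wl_1,wl_2\rangle$.

Now consider a family over $\Lambda$ with non-planar closed fiber. By proposition
\ref{class} and lemma \ref{lift} its module is $S_\Lambda/I$, with a resolution
$0\to2S_\Lambda(-3)\xrightarrow{Q}3S_\Lambda(-2)\to I\to0$. By theorem \ref{hb} the
three generators of $I$ are $\Lambda$-linear combinations of the three minors.
Since the generators are independent modulo $\fm$, we get
\begin{equation}\label{minors}
I=I(Q).
\end{equation}
Thus $Q$ has independent minors at every point of $X$. By theorem \ref{quot} the
map $(B,A)\mapsto[Q]$ descends to a $\GL_4$-equivariant morphism
\[
\rho:M\to N,\qquad\rho(M^\circ)\subset N^\circ,\qquad\rho(M_1)\subset N_1.
\]
\end{sub}

\begin{proposition}\label{open}
The morphism $\rho:M^\circ\to N^\circ$ is an isomorphism. Hence $M^\circ$ is smooth
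and $M_0$ is irreducible of dimension $12$. Moreover
$N_1=N\smallsetminus N^\circ$.
\end{proposition}

\begin{proof}
If $[Q]\in N^\circ$, then $S/I(Q)$ has a resolution as in proposition
\ref{class}(a), by theorem \ref{hb}. Its sheaf is stable by lemma \ref{stable}.
This defines a morphism from the variety of these matrices to $X$. The composite
with $\pi$ is invariant and descends to $N^\circ\to M^\circ$. By \eqref{minors}
this morphism is inverse to $\rho$. Finally $\rho(M)$ is closed and contains
$N^\circ$, so $N=\rho(M)\subset N^\circ\cup N_1$.
\end{proof}

\section{A chart along the planar sheaves}

\begin{sub}\label{coord}{\bf The scheme $Y$.}
To $\theta=(\alpha,\beta,h)\in k^2\times S'_1=\A^5$ we attach the coordinates
\[
z=x_0,\qquad x=x_1+\alpha x_0,\qquad y=x_2+\beta x_0,\qquad w=x_3+h,
\]
the plane $H=\{w=0\}$ and the point $p=\{x=y=w=0\}$. This identifies $\A^5$ with
the open set of flags $p\in H$ such that $x_0(p)\ne0$ and $(0:0:0:1)\notin H$.

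A pair $q=(q_1,q_2)$ of quadratic forms in $x,y,z$ is {\bf normalized} if $x^2$
does not occur in $q_1$, and neither $y^2$ nor $yz$ occurs in $q_2$. Looking at
these three coefficients, one sees:
\begin{itemize}
\item[($*$)] For any pair $(q_1,q_2)$ there is exactly one linear form $l$ in
$x,y,z$ such that $(q_1+lx,\,q_2+ly)$ is normalized.
\end{itemize}
A normalized pair can be written uniquely as
\[
q_1=uz^2+ax+by,\qquad q_2=vz^2+cx,
\]
where $u,v$ are scalars, $a$ is a scalar multiple of $z$, and $b,c$ are linear
forms in $x,y,z$. So these pairs form an $\A^9$. The formula
\begin{equation}\label{cubic}
f=yq_1-xq_2=(uy-vx)z^2+axy+by^2-cx^2
\end{equation}
identifies it with the space of cubic forms on $H$ vanishing at $p$. The subspace
$\A^7=\{u=v=0\}$ corresponds to the forms singular at $p$. The statement ($*$) and
the expression for $q$ remain valid with coefficients in $\Lambda$.

We define
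\[
\widetilde Y=\{(\theta,t,q)\in\A^5\times\A^1\times(\A^9\smallsetminus0)\mid
tu=tv=0\},\qquad Y=\widetilde Y/k^*,
\]
where $\gamma\in k^*$ sends $(t,q)$ to $(\gamma^{-1}t,\gamma q)$. Without the
equations the quotient would be $\A^5\times\Bl_0\A^9$, with the blow down
$\sigma(\theta,t,q)=(\theta,tq)$. As $(tu,tv)=(u,v)\cap(t)$, the scheme $Y$ is the
reduced union of
\[
Y_0=\{u=v=0\}=\A^5\times\Bl_0\A^7\qquad\text{and}\qquad
Y_1=\{t=0\}=\A^5\times\P_8.
\]
\end{sub}

\begin{sub}\label{family}{\bf The family.}
The matrices
\[
\Phi=\begin{pmatrix}q_1&-x\\q_2&-y\end{pmatrix},\qquad
K=\begin{pmatrix}0&1\\bc&a\end{pmatrix},\qquad
K'=\begin{pmatrix}0&-b\\-c&a\end{pmatrix}
\]
satisfy
\[
\Phi K-K'\Phi=z^2\begin{pmatrix}bv&u\\cu-av&v\end{pmatrix}.
\]
On $\widetilde Y$ the right hand side is killed by $t$. So $tK$ induces an
endomorphism of degree $1$ of the $S'$-module $\Gamma$ presented by $\Phi$. We make
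$\Gamma$ an $S$-module by letting $w$ act as $tK$.

The matrix $\Phi$ is injective, because $\det\Phi=-f\neq0$. The endomorphism $w-tK$
of $\Gamma\otimes_{S'}S$ is monic in $x_3$, so it is injective with cokernel
$\Gamma$. Its mapping cone is a resolution of $\Gamma$ of the shape (R), with
$B=(-\Phi\mid w-tK')$ and $A=\binom{w-tK}{\Phi}$. Explicitly,
\begin{equation}\label{BA}
B=\begin{pmatrix}-q_1&x&w&tb\\-q_2&y&tc&w-ta\end{pmatrix},\qquad
A=\begin{pmatrix}w&-t\\-tbc&w-ta\\q_1&-x\\q_2&-y\end{pmatrix}.
\end{equation}
If $e,\eps$ are the two generators, then $\Gamma/S'e=k[z]\eps$, so lemma
\ref{stable} applies. Thus \eqref{BA} is a morphism $\widetilde Y\to X$. The action
of $\gamma\in k^*$ amounts to replacing $\eps$ by $\gamma\eps$, and we obtain a
morphism
\[
\varphi:Y\to M.
\]
\end{sub}

\begin{theorem}\label{chart}
The morphism $\varphi$ is an open immersion. Its image contains every planar sheaf
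whose flag $(p,H)$ lies in $\A^5$.
\end{theorem}

\begin{proof}
Call $\kf\in M$ {\it adapted} if $\Gamma(\kf)$, regarded as a module over $T=S'$,
has a resolution \eqref{plane} in which $l_1,l_2,x_0$ are independent. The sheaves
in the image of $\varphi$ are adapted. So are the planar sheaves in the statement,
because for them $S'\cong S/(w)$.

We show that a family $\bkf$ over $\Lambda$ with adapted closed fiber comes from
exactly one $\Lambda$-point of $Y$. This suffices: $\varphi$ is then injective and
induces isomorphisms of complete local rings, so it is an open immersion.

{\sl Step 1: the parameters.} By lemma \ref{lift} the module $\Gamma=\Gamma(\bkf)$
has a resolution \eqref{plane} over $S'_\Lambda$, with generators $e,\eps$. After a
row operation the two relations are
\begin{equation}\label{rel}
x\eps=q_1e,\qquad y\eps=q_2e,
\end{equation}
with $x=x_1+\alpha z$, $y=x_2+\beta z$, $z=x_0$ and $\alpha,\beta\in\Lambda$. Hence
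\begin{equation}\label{coker}
\Gamma/S'_\Lambda e\cong\bigl(S'_\Lambda/(x,y)\bigr)(-1)=\Lambda[z]\,\eps.
\end{equation}
The generator $e$ is unique up to a unit, so \eqref{coker} shows that
$\alpha,\beta$ depend only on $\bkf$. The forms $q_1,q_2$ are determined by
$e,\eps$, since $x$ and $y$ are independent over $\Lambda$. Scaling both generators
by the same unit changes nothing, so we fix $e$.

The remaining freedom is to replace $\eps$ by $\gamma\eps+le$, with
$\gamma\in\Lambda^*$ and $l$ a linear form in $x,y,z$. This replaces $(q_1,q_2)$ by
$(\gamma q_1+lx,\gamma q_2+ly)$. By ($*$) we can make $q$ normalized, and then
$\eps$ is unique up to $\gamma$. We have $q\not\equiv0$ modulo $\fm$, because
$\Phi$ is injective on the closed fiber. Finally, $xe,ye,ze,\eps$ is a basis of
$\Gamma_1$. Expanding $x_3e$ in it, we find unique $h$ and $t$ such that
\[
we=t\eps,\qquad w=x_3+h.
\]
Thus $\bkf$ determines $(\theta,t,q)$ up to the action of $\Lambda^*$. For the
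family \ref{family} this procedure returns the given parameters. This proves
uniqueness.

{\sl Step 2: the equations.} Multiplying \eqref{rel} by $w$ gives
\[
x\,(w\eps)=tq_1\eps,\qquad y\,(w\eps)=tq_2\eps.
\]
In the $S'_\Lambda$-module \eqref{coker} these equations become $0=tuz^2\eps$ and
$0=tvz^2\eps$. So $tu=tv=0$, and $(\theta,t,q)$ is a $\Lambda$-point of
$\widetilde Y$.

{\sl Step 3: the action of $w$.} By step 2, $D=w-tK$ is a well-defined
$S'_\Lambda$-linear endomorphism of $\Gamma$, and $De=0$. By \eqref{rel} the element
$D\eps$ is killed by $x$ and $y$. Since $x,y$ is a regular sequence in
$S'_\Lambda$, we have $\Ext^i(S'_\Lambda/(x,y),S'_\Lambda)=0$ for $i=0,1$. As
$\Gamma$ has a free resolution of length one, it follows that
$\Hom(S'_\Lambda/(x,y),\Gamma)=0$. Hence $D=0$, and $\bkf$ is the family attached
to $(\theta,t,q)$.
\end{proof}

From now on we regard $Y$ as an open subscheme of $M$. Since $\GL_4$ acts
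transitively on flags, the translates of $Y$ cover $M_1$. In \eqref{BA} we have
$\lambda=-t$, and $Y_0$ is the closure of $\{t\ne0\}$. Therefore, as schemes,
\begin{equation}\label{pieces}
M_1\cap Y=Y_1,\qquad M_0\cap Y=Y_0.
\end{equation}

\section{The component $M_1$ and the intersection}

Let $Z$ be the incidence variety of triples $p\in C\subset H$. It is a
$\P_8$-bundle over the $5$-dimensional variety of flags $p\in H$. Let $Z'\subset Z$
be the $\P_6$-subbundle where $C$ is singular at $p$. Both are smooth, irreducible
and rational, of dimensions $13$ and $11$.

\begin{proposition}\label{m1}
The map $\kf\mapsto(p,C,H)$ is an isomorphism $M_1\cong Z$. It takes the scheme
$M_0\cap M_1$ onto $Z'$.
\end{proposition}

\begin{proof}
By theorem \ref{chart} and \eqref{pieces}, the preimage of $Z|_{\A^5}$ is
$Y_1=\A^5\times\P_8$. There the map is $(\theta,q)\mapsto(\theta,f)$. By
\eqref{cubic} this is an isomorphism onto $Z|_{\A^5}$ which takes $Y_0\cap Y_1$ onto
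$Z'|_{\A^5}$. The map is $\GL_4$-equivariant, and the translates of $Z|_{\A^5}$
cover $Z$.
\end{proof}

\begin{proposition}\label{transv}
The scheme $M$ is reduced, with irreducible components $M_0$ and $M_1$. The
component $M_0$ is smooth and rational. At every point of $M_0\cap M_1$ the tangent
spaces satisfy
\[
TM_0+TM_1=TM,\qquad TM_0\cap TM_1=T(M_0\cap M_1),
\]
and these two spaces have dimensions $14$ and $11$.
\end{proposition}

\begin{proof}
$M$ is covered by the smooth scheme $M^\circ$ and the translates of $Y$. As $Y$ is
reduced and $Y_0$ is smooth and rational, the same holds for $M$ and $M_0$. The
irreducible sets $M_0$ and $M_1$ cover $M$, and neither contains the other. Near a
point of $Y_0\cap Y_1$ we may scale a non-zero coordinate of $q$ to $1$. Then $M$
becomes $\{tu=tv=0\}\subset\A^{14}$, with $M_0=\{u=v=0\}$ and $M_1=\{t=0\}$, where
$t,u,v$ are three of the coordinates. This gives the tangent spaces.
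\end{proof}

Together with proposition \ref{class} this proves (3), (5) and (6), apart from the
statement on the exceptional divisor.

\section{The component $M_0$}

For $(\theta,q)\in\A^5\times\A^7=\A^{12}$ consider the matrix
\[
Q(\theta,q)=\begin{pmatrix}x&w&b\\y&c&w-a\end{pmatrix}.
\]
Up to sign its minors are
\[
g_0=w(w-a)-bc,\qquad g_1=wx-q_1,\qquad g_2=wy-q_2.
\]
Both isomorphisms in (4) come from the following lemma.

\begin{lemma}\label{recover}
The net $\langle g_0,g_1,g_2\rangle$ defines a morphism $\A^{12}\to\Gr(3,S_2)$
which is injective on $\Lambda$-points for every $\Lambda$. The morphism
$\psi:\A^{12}\to N$ given by $Q(\theta,q)$ is an open immersion.
\end{lemma}

\begin{proof}
The coefficients of $x_3^2,\,x_1x_3,\,x_2x_3$ in $g_0,g_1,g_2$ are $(1,*,*)$,
$(0,1,0)$ and $(0,0,1)$. So the $g_i$ are independent, and the net determines its
members $g_1$ and $g_2$. As polynomials in $x_3$ these have the leading
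coefficients $x$ and $y$, which gives $\alpha$ and $\beta$. Then the pair
\[
(x_3x-g_1,\ x_3y-g_2)=(q_1-hx,\ q_2-hy)
\]
determines $h$ and $q$, by ($*$).

Taking minors is a morphism to $\Gr(3,S_2)$ on the open part of $N$ where they are
independent. Hence $\psi$ too is injective on points and on tangent vectors. Since
$\A^{12}$ and $N$ are smooth of the same dimension, $\psi$ is an open immersion.
\end{proof}

\begin{proposition}\label{blow}
The morphism $\rho:M_0\to N$ is the blow up of $N$ along $N_1$. Its exceptional
divisor $\P(\kn_{N_1/N})$ is $M_0\cap M_1$.
\end{proposition}

\begin{proof}
Regard $\A^{12}$ as an open subset of $N$. The last three columns of $B$ in
\eqref{BA} form the matrix $Q(\theta,tq)$. So on $Y_0$ the morphism $\rho$ is
\[
\sigma:\A^5\times\Bl_0\A^7\to\A^5\times\A^7,
\]
the blow up of $\A^5\times0$, with exceptional divisor $Y_0\cap Y_1$. As
$\rho^{-1}(N_1)=M_1$ as sets, the center $\A^5\times 0$ equals $N_1\cap\A^{12}$.

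Since $\sigma$ is proper, $Y_0$ is closed as well as open in the irreducible
variety $M_0\cap\rho^{-1}(\A^{12})$, hence equal to it. This proves the proposition
over $\A^{12}$ and over its translates, which cover $N_1$. Over
$N\smallsetminus N_1$ it is proposition \ref{open}. The local isomorphisms with
$\Bl_{N_1}N$ agree over the dense set $N^\circ$, so they glue.
\end{proof}

\begin{proposition}\label{hilb}
The Fitting ideal of $\bku$ defines an isomorphism $M_0\cong H_0$.
\end{proposition}

\begin{proof}
The Fitting ideal is generated by the $2$-minors of $A$, and its zero scheme
commutes with base change. For $\ko_C\in M^\circ$ this zero scheme is $C$. At a
point of $Y_0\cap Y_1$ we have $t=0$ and $q_1,q_2\in(x,y)$, so the minors in
\eqref{BA} generate
\[
J=(w^2,wx,wy,f).
\]
The exact sequence
\[
0\to\bigl(S/(w,x,y)\bigr)(-1)\xrightarrow{\ w\ }S/J\to S/(w,f)\to0
\]
shows that $J$ is saturated and that $S/J$ has Hilbert polynomial $3m+1$. A
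projective family with constant Hilbert polynomial over an integral base is flat.
So we get a $\GL_4$-equivariant morphism
\[
\eta:M_0\to\hilb_{3m+1}(\P_3).
\]

The curves with stable structure sheaf form an open subscheme of the Hilbert
scheme. By \ref{nets}, $\eta$ maps $M^\circ$ isomorphically onto it, with inverse
$C\mapsto\ko_C$. This open set is thus irreducible, and it contains the twisted
cubics. Its closure $\eta(M_0)$ is therefore the component $H_0$. Since $M_0$ is
projective, it remains to show that $\eta$ is injective on points and on tangent
vectors.

The ideal $J$ has an embedded point, so it does not come from $M^\circ$. Its
quadrics determine $H$ and $p$, and $J+(w)$ determines $C$. By proposition
\ref{m1}, $\eta$ is injective.

Now take a tangent vector to $Y_0$ at a point of $Y_0\cap Y_1$ with ideal $J$, and
suppose that $d\eta$ kills it. Represent it by $(\theta,t,q)$ over the ring
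$\Lambda$ of dual numbers. Then all minors of $A$ lie in $J\otimes\Lambda$, because
$J$ is saturated. Up to sign, the three minors involving the first row of $A$ are
those of $Q(\theta,tq)$. So they span the constant net $J_2\otimes\Lambda$. By lemma
\ref{recover}, $\theta$ is constant and $tq=0$, that is, $t=0$. The last two rows of
$A$ have the minor $-f$, so $f\in(J\cap S'_3)\otimes\Lambda$. As $J\cap S'_3$ is
one-dimensional, $f$ is constant up to a unit of $\Lambda$, and by \eqref{cubic} so
is $q$. Hence the tangent vector is zero.
\end{proof}

Propositions \ref{blow} and \ref{hilb} give (4) and the rest of (6). This completes
the proof of theorem \ref{main}.

\end{document}
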